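\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\vote}{\mathtt{vote}}
\newcommand{\wpre}{\mathit{wpre}}
\newcommand{\Count}{\mathit{Count}}
\newcommand{\Verdict}{\mathit{Verdict}}
\newcommand{\jury}{\mathit{jury}}
\newcommand{\court}{\mathit{court}}

\newenvironment{proof}{\noindent{\em Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Programming Sequential Elections: \\ Plurality Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When voters cast their ballots publicly and in turn, the natural
prediction of the result is the subgame-perfect equilibrium outcome.
The complexity of computing this outcome was left open in 2010 by Xia
and Conitzer and by Desmedt and Elkind, with PSPACE-hardness as the
conjectured answer. The problem is shown to be PSPACE-complete for the
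plurality rule, even if the electorate has only six different
preference orders. This holds for fixed and for random tie-breaking,
with or without abstention. The proof treats an election as a program
and verifies it block by block in a Hoare-style calculus whose
assertions pair tallies with outcomes. We also use the calculus to show
that the same problem for the veto rule can be solved in polynomial
time.
\end{abstract}

\section{Introduction}

Many elections are not held by secret ballot. In a roll call, in a
committee which goes round the table, or in an online poll with running
totals, each voter sees the earlier ballots before casting his own.
Such an election is a game of perfect information, and in the tradition
of sophisticated voting \cite{Farquharson,Sloth} it is analysed by
backward induction. Unlike the Nash equilibria of simultaneous voting,
this gives a sharp prediction: with strict preferences and a fixed
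tie-breaking order, all subgame-perfect equilibria elect the same
candidate.

The computational study of this prediction began with two papers of
2010. Xia and Conitzer \cite{XC} considered compulsory voting with
fixed tie-breaking, and showed that the winner may be a candidate whom
almost everybody ranks near the bottom. Desmedt and Elkind \cite{DE}
considered plurality voting with random tie-breaking and with voters
who abstain unless their ballot helps them. For a fixed number of
candidates, dynamic programming over the tallies finds the plurality
winner in polynomial time. Both papers leave the general case open, and
PSPACE-hardness is conjectured in \cite{XC}. We know of no later lower
bound for plurality, not even NP-hardness.

Some neighbouring problems are known to be PSPACE-hard, for instance
backward induction in scheduling games \cite{PST} and in picking
sequences \cite{KNWX}. There, however, each player has a payoff of his
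own, which a reduction can attach to his part of the construction.
Closer to our subject, online manipulation of a sequential election
against an adversary is PSPACE-complete for certain specially
constructed rules, but it is polynomial for plurality \cite{HHR}.
Plurality indeed gives a reduction little to work with. A ballot raises
one counter by one, every voter has access to every counter, all
counters start at zero, and all payoffs depend on the winner alone.

Our approach comes from program verification. Pauly \cite{Pauly}
extended Hoare's calculus \cite{Hoare} to game-theoretic mechanisms by
using assertions which relate a state to an outcome. His central
observation is that subgame-perfect equilibria can be composed and
decomposed along sequential composition, so that the second part of a
mechanism may be replaced by such an assertion when the first part is
analysed. We use this to build an election out of two separately
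verified parts. The second part evaluates a Boolean formula on whatever
tally it is handed, and the first plays a formula game against this
specification.

The paper makes two contributions. First, it proves the conjecture:
finding the equilibrium winner under plurality is PSPACE-complete in
the models of both \cite{XC} and \cite{DE}, and six preference orders
suffice. Second, it shows that the choice of rule matters, since the
veto rule admits a polynomial algorithm. Sections \ref{syntax} and
\ref{semantics} define elections and their games. Section
\ref{correct} introduces correctness assertions and the winner problem.
Section \ref{calculus} adapts Pauly's calculus and derives the upper
bound. Section \ref{apps} contains the hardness proof and the
algorithm.

\section{Syntax of Sequential Elections}
\label{syntax}

Let $C$ be a set of $m \geq 2$ candidates. A voter is described by an
injective utility function $u: C \rightarrow \mathbb{Z}$. Elections are
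generated by the grammar
\[ \begin{array}{|rl|}
\hline
\gamma := & \vote(u)^q \;\; | \;\; \gamma_1 ; \gamma_2 \\ \hline
\end{array} \]
where $q \geq 1$. The {\em block} $\vote(u)^q$ consists of $q$ separate
voters who move consecutively and all have utility function $u$. The
exponent is only an abbreviation. The input to an algorithm lists every
voter, and there are no weights.

The state of an election is its {\em tally} $s \in \mathbb{N}^C$. We
write $|s|$ for the total number of votes in $s$, and $e_c$ for the
tally consisting of one vote for $c$. In the language of \cite{Pauly},
a single voter $a$ executes the program
\[ \mathtt{ch}_{\{a\}}(\{x\}); \;\; s[x] := s[x]+1 . \]
If voting is {\em compulsory}, a ballot is one of the vectors $e_c$. If
it is {\em optional}, the zero vector is a ballot as well. Let $B_q$ be
the set of sums of $q$ ballots. Everything below applies to both
conventions.

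\section{Semantics via Games}
\label{semantics}

An {\em outcome} is a nonempty set $o \subseteq C$, read as the uniform
lottery over its members. Accordingly, $u(o)$ is the mean of $u$ over
$o$. Following \cite{Pauly}, an {\em extended predicate}, or {\em
e-predicate}, is a set of pairs $(s,o)$ of a tally and an outcome.

A {\em run} of $\gamma$ is a sequence of ballots, one for each voter.
Started from $s$, it ends in the tally obtained by adding these ballots
to $s$; the tallies arising in this way are {\em reachable} from $s$.
An {\em outcome function} $\widehat{o}$ for an e-predicate $Q$ assigns
to every run an outcome $o$ with $(t,o) \in Q$, where $t$ is the tally
in which the run ends. This yields a finite game $G(\gamma, s,
\widehat{o})$ of perfect information. A strategy assigns a ballot to
each sequence of earlier ballots. As each voter moves once, a strategy
profile is a {\em subgame-perfect equilibrium} (SPE) iff there is no
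history at which the voter to move gains by changing his ballot, the
later strategies being fixed.

\subsection*{Counting and Abstention}

A {\em top scorer} is a candidate with a maximal number of votes. The
plurality rule is an e-predicate $\Count$ which pairs each tally with
exactly one outcome. Under {\em fixed} tie-breaking, this outcome
consists of the first top scorer in a given priority order. Under {\em
random} tie-breaking, it is the set of all top scorers.

The voters of \cite{DE} have a negligible but positive cost of voting.
Call an SPE under optional voting {\em lazy} if, at every history, the
voter abstains whenever this gives him as much utility as any other
ballot. Lazy equilibria exist by backward induction, and a statement
about all SPEs applies to them in particular. It does not matter
whether an election without any votes counts as a tie or as a void
outcome which everybody likes least, because at the zero tally the last
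voter can make his favourite win.

\section{Election Correctness}
\label{correct}

\subsection{Hoare Logic: From Some Equilibria to All}

For an election $\gamma$ and an e-predicate $Q$, the weakest
precondition of \cite{Pauly} is
\[ \begin{array}{lcl}
\wpre(\gamma,Q) & = & \{ (s,o) \; | \; o \mbox{ is the outcome of an SPE of }
G(\gamma,s,\widehat{o}) \\
&& \;\;\; \mbox{for some outcome function $\widehat{o}$ for $Q$} \} .
\end{array} \]
It is monotone in $Q$. When $(s,o) \in \wpre(\gamma,\Count)$, we call
$o$ an {\em equilibrium outcome of $\gamma$ from $s$}.

Pauly's assertion $\{P\}\gamma\{Q\}$ says that $P \subseteq
\wpre(\gamma,Q)$, so that certain equilibria exist. A reduction must
also exclude unintended equilibria. We therefore reverse the inclusion,
and mark the change by square brackets:
\begin{quote}
$[P] \, \gamma \, [Q]$ is {\em valid} iff $\wpre(\gamma,Q) \subseteq P$.
\end{quote}

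\subsection{The Winner Problem}

The decision problem {\sc Winner} is the following.
\begin{quote}
Given an election $\gamma$, a candidate $y$ and, for fixed
tie-breaking, a priority order, is $\{y\}$ an equilibrium outcome of
$\gamma$ from the zero tally?
\end{quote}
In the lazy version, only lazy equilibria count. Compulsory voting with
fixed tie-breaking is the model of \cite{XC}, and lazy voting with
random tie-breaking is that of \cite{DE}. In the first model the
equilibrium outcome is unique. In the second it need not be, since a
voter may be indifferent between two lotteries. In the elections we
construct, however, either all equilibria yield $\{y\}$ or none does.

\section{Axiomatic Election Verification}
\label{calculus}

\subsection{A Hoare-style Calculus}

Let $\mathit{best}(u,q,Q)$ be the set of all $(s,o)$ which satisfy the
following two conditions.
\begin{itemize}
\item[(B1)] For some $b \in B_q$, we have $(s+b,o) \in Q$.
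\item[(B2)] For every $b \in B_q$, there is an $o'$ with $(s+b,o') \in
Q$ and $u(o') \leq u(o)$.
\end{itemize}
The calculus has one axiom and two rules.
\[ \begin{array}{|cr|}
\hline & \\
{[\mathit{best}(u,q,Q)]} \; \vote(u)^q \; [Q] & \mbox{(block)} \\[3ex]
\dfrac{[P] \, \gamma_1 \, [R] \qquad [R] \, \gamma_2 \, [Q]}
      {[P] \, \gamma_1;\gamma_2 \, [Q]} & \mbox{(comp.)} \\[4ex]
\dfrac{P' \subseteq P, \quad [P'] \, \gamma \, [Q'], \quad Q \subseteq Q'}
      {[P] \, \gamma \, [Q]} & \mbox{(cons.)} \\[3ex] \hline
\end{array} \]
Apart from the direction of the inclusions and the explicit form of the
axiom, this is a fragment of the calculus of \cite{Pauly}, and we claim
no novelty for it. The same kind of recursion on sets of equilibrium
outcomes is familiar from repeated games \cite{APS}. The proofs are
short in our setting, so we include them.

\subsection{Soundness and Completeness}

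The first lemma says that a block behaves like a single player with $q$
votes.

\begin{lemma}[Block]
\label{block}
$\wpre(\vote(u)^q,Q) = \mathit{best}(u,q,Q)$.
\end{lemma}
\begin{proof}
All movers have the same utility function. By backward induction, the
outcome of an SPE therefore maximises $u$ over all runs, which gives
(B1) and (B2). Conversely, assume (B1) and (B2). Assign $o$ to one run
whose ballots sum to the $b$ of (B1), and assign to every other run an
outcome provided by (B2). At each history, let the mover head for a
best run still available, choosing the distinguished run if he can.
This is an SPE with outcome $o$.
\end{proof}

The second lemma is the special case of Pauly's composition and
decomposition lemmas which we need.

\begin{lemma}[Decomposition]
\label{decomp}
$\wpre(\gamma_1;\gamma_2,Q) = \wpre(\gamma_1,\wpre(\gamma_2,Q))$.
\end{lemma}
\begin{proof}
Given an SPE for $\gamma_1;\gamma_2$, assign to each run of $\gamma_1$
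the outcome which this SPE produces in the ensuing subgame. This is an
outcome function for $\wpre(\gamma_2,Q)$. Every ballot of a voter of
$\gamma_1$ leads to the same outcome in the shortened game as in the
full one. So the restricted profile is an SPE with the same outcome.

Conversely, take an outcome function for $\wpre(\gamma_2,Q)$ and an SPE
of the resulting game for $\gamma_1$. For each run of $\gamma_1$,
choose an outcome function for $Q$ and an SPE for $\gamma_2$ which
produce the outcome assigned to this run. Joining these gives an SPE
for $\gamma_1;\gamma_2$ with the same outcome.
\end{proof}

\begin{theorem}[Soundness and Completeness]
An assertion $[P] \, \gamma \, [Q]$ is derivable iff it is valid.
\end{theorem}
\begin{proof}
Soundness follows from the two lemmas and the monotonicity of $\wpre$.
By the same lemmas and induction on $\gamma$, the assertion
$[\wpre(\gamma,Q)] \, \gamma \, [Q]$ is derivable, and (cons.) then
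yields every valid assertion.
\end{proof}

In particular, the equilibrium outcomes of $\vote(u)^q;\gamma$ satisfy
(B1) and (B2), with $Q$ standing for the equilibrium outcomes of
$\gamma$. By repeated use of (B1), every equilibrium outcome from $s$
is the count of a tally reachable from $s$. We shall use both facts
freely.

\subsection{An Upper Bound}

\begin{lemma}[Membership]
\label{upper}
All versions of {\sc Winner} are in PSPACE.
\end{lemma}
\begin{proof}
Split the election into single voters. To test whether $o$ is an
equilibrium outcome from $s$, an alternating machine chooses
universally between (B1) and (B2) for the first voter, follows the
quantifiers, and recurses on the remaining voters. Tallies and outcomes
have polynomial size, so this takes alternating polynomial time, which
equals polynomial space \cite{CKS}. For lazy equilibria, the machine
first guesses the ballot of (B1). If this is not an abstention, it
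requires a strict inequality in (B2) for the abstention.
\end{proof}

\section{Applying the Calculus: Plurality and Veto}
\label{apps}

\subsection{A Court Made of Voters}

We first program an election which can detect single votes cast before
it starts. A large block, the {\em prosecution}, puts a candidate of
its choice in the lead. The voters who follow have, taken together, one
vote less than the prosecution. A challenger therefore needs an
advantage from the earlier votes as well as nearly unanimous support.
The preferences of a {\em jury} determine which challengers can obtain
this support.

Let $N \geq 1$, and let $C$ be partitioned into two nonempty sets, the
{\em motions} and the {\em witnesses}. Each motion $c$ has a set $L(c)$
of witnesses against it, and there is a motion $y$ with $L(y) =
\emptyset$. A motion $c$ {\em stands} at a tally $s$ if $s(w) \leq
s(c)$ for all $w \in L(c)$. Thus $y$ always stands. We make three
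assumptions.

First, there are four utility functions $v_1,\ldots,v_4$ such that for
every motion $c$ and every candidate $d$,
\begin{equation}
v_i(d) > v_i(c) \mbox{ for all } i \in \{1,2,3,4\}
\quad \mbox{iff} \quad d \in L(c) .
\tag{J}
\end{equation}
In other words, the jury represents $L$ as an intersection of linear
orders, as in the dimension theory of Dushnik and Miller \cite{DM}.

Second, the prosecution has a utility function $p$ with values in
$\{1,\ldots,m\}$ on witnesses and in $\{m^2+1,\ldots,m^2+m\}$ on
motions. Consequently,
\begin{equation}
p(o) \leq m^2 + m - \frac{m^2}{|o|} \leq m^2
\quad \mbox{whenever $o$ contains a witness.}
\tag{P}
\end{equation}

Third, if tie-breaking is fixed, witnesses have priority over motions.
Under either kind of tie-breaking, the count then consists of top
scorers, and it contains a witness whenever some witness is a top
scorer. Nothing else about the count will be used.

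The {\em verdict} at $s$ is the standing motion with the greatest value
of $p$. Define
\[ \begin{array}{lcl}
\jury & = & \vote(v_1)^N ; \; \vote(v_2)^N ; \; \vote(v_3)^N ; \; \vote(v_4)^N , \\[1ex]
\court & = & \vote(p)^{28N+1} ; \; \vote(-p)^{24N} ; \; \jury , \\[1ex]
\Verdict & = & \{ (s,o) \; | \; \mbox{if $|s| \leq N$ then $o = \{c\}$ for the verdict $c$ at $s$} \} .
\end{array} \]
The block with utility function $-p$ is the {\em defence}. Its task is
to keep the prosecution from gaining anything by dividing its votes.

\begin{lemma}[Jury]
\label{jury}
Let $c$ be a motion, and let $o$ be an equilibrium outcome of $\jury$
from a tally $t$.
\begin{itemize}
\item[(a)] Let $w \in L(c)$. If $t(w)+4N \geq t(c)$, and only $c$ and
$w$ can be top scorers at the tallies reachable from $t$, then $w \in
o$.
\item[(b)] If $t(c) > 28N$, the other candidates together have at most
$25N$ votes at $t$, and $t(w)+4N < t(c)$ for all $w \in L(c)$, then $o
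= \{c\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $t_i = t + iN e_w$. We show by downward induction on $i =
4,\ldots,0$ that every equilibrium outcome of the blocks after the
$i$th from $t_i$ contains $w$. At $t_4$ no voters remain and $w$ is a
top scorer, so the count contains a witness, which must be $w$. For $i
< 4$, block $i+1$ can move from $t_i$ to $t_{i+1}$. By (B2) and the
induction hypothesis, it obtains at least the utility of $\{w\}$ or of
$\{c,w\}$. By (J), both exceed the utility of $\{c\}$. Since the
outcome is a subset of $\{c,w\}$, it contains $w$.

(b) In the end $c$ has more than $28N$ votes, while the others together
have at most $29N$. So at most one other candidate is a top scorer, and
no member of $L(c)$ is. Suppose that $o$ contains some $d \neq c$. Then
$o \subseteq \{c,d\}$ and $d \notin L(c)$.

Fix $i$. By (B1), $o$ is an equilibrium outcome of the blocks
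$i,\ldots,4$ from a tally which the earlier blocks can produce from
$t$. If block $i$ votes for $c$ there, then $c$ ends with more than
$29N$ votes and the others with at most $28N$, so the outcome is
$\{c\}$. By (B2) we get $v_i(o) \geq v_i(c)$, and hence $v_i(d) >
v_i(c)$. As this holds for all $i$, (J) gives $d \in L(c)$, a
contradiction.
\end{proof}

The next lemma is the core of the reduction. Note that its precondition
covers all tallies with at most $N$ votes, however these are
distributed.

\begin{lemma}[Court]
\label{court}
$[\Verdict] \; \court \; [\Count]$ is valid.
\end{lemma}
\begin{proof}
Let $|s| \leq N$, let $c^*$ be the verdict at $s$, and let $o$ be an
equilibrium outcome of $\court$ from $s$.

Suppose that the prosecution casts all its votes for $c^*$. Whatever
the defence does, the jury then starts from a tally $t$ with $t(c^*)
\geq s(c^*)+28N+1$, at which the other candidates have at most $25N$
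votes. Since $c^*$ stands at $s$, every $w \in L(c^*)$ satisfies
\[ t(w)+4N \; \leq \; s(w)+28N \; \leq \; s(c^*)+28N \; < \; t(c^*). \]
By lemma \ref{jury}(b), the outcome is $\{c^*\}$. Hence (B2) for the
prosecution gives
\begin{equation}
p(o) \geq p(c^*) > m^2 .
\label{lower}
\end{equation}

By (B1), $o$ is an equilibrium outcome of the defence and the jury from
some $s' = s+b$ with $b \in B_{28N+1}$. Thus $|s'| \leq 29N+1$. The
defence has utility function $-p$, so (B2) says that each of its moves
at $s'$ is followed by some equilibrium outcome $o'$ of the jury with
$p(o) \leq p(o')$. By (\ref{lower}) and (P), this $o'$ contains no
witness. We consider three moves of the defence.

First, let it cast its $24N$ votes for an arbitrary witness. If every
motion had fewer than $20N$ votes at $s'$, every motion would end with
fewer than $24N$, and $o'$ would consist of witnesses. So there is a
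motion $c$ with $s'(c) \geq 20N$. The other candidates together have at
most $9N+1$ votes at $s'$.

Second, suppose that $c$ does not stand at $s$. Choose $w \in L(c)$
with $s(w) > s(c)$, and let the defence cast its votes for $w$,
producing a tally $t$. Then
\[ t(w)+4N \; \geq \; s(w)+28N \; \geq \; s(c)+28N+1 \; \geq \; t(c). \]
Any third candidate ends with at most $13N+1 < 20N$ votes and cannot be
a top scorer. By lemma \ref{jury}(a), $o'$ contains $w$, a
contradiction. So $c$ stands at $s$, and therefore $p(c) \leq p(c^*)$.

Third, let the defence cast its votes for $c$. Then $c$ has at least
$44N$ votes and every other candidate ends with at most $13N+1$. So $o'
= \{c\}$, and $p(o) \leq p(c)$.

Together with (\ref{lower}), this gives $p(o) = p(c) = p(c^*)$, and so
$c = c^*$. Finally, at every tally reachable from $s'$, the candidates
other than $c$ together have at most $37N+1 < 40N$ votes, while $c$ has
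at least $20N$. So at most one of them is a top scorer, and $o
\subseteq \{c,d\}$ for some $d \neq c$. Since $p$ is injective and
$p(o) = p(c)$, we conclude that $o = \{c^*\}$.
\end{proof}

\subsection{Encoding a Formula}

A {\em positive formula game} is given by variables $1,\ldots,r$ and
nonempty clauses $K_1,\ldots,K_k \subseteq \{1,\ldots,r\}$, where $k
\geq 1$. Two players, True and False, alternately claim an unclaimed
variable until none is left, and True begins. True wins if he has
claimed a variable in every clause; otherwise False wins. Schaefer
\cite{Schaefer} proved that it is PSPACE-complete to decide whether
True has a winning strategy. The game suits our purpose because the
players may take the variables in any order, and we cannot tie a voter
to particular candidates.

Given such a game, put $N = rk$. Each variable $i$ receives a {\em row}
of $2k$ witnesses,
\[ \bar{x}_{i1}, \; x_{i1}, \; \bar{x}_{i2}, \; x_{i2}, \; \ldots, \;
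\bar{x}_{ik}, \; x_{ik} . \]
The pair $\bar{x}_{ij}, x_{ij}$ is the copy of variable $i$ which is
used for clause $j$. Linking copies by a chain of implications is a
standard device (cf.\ \cite{Tovey}); here it keeps the number of
preference orders bounded. There are three kinds of motions:
\begin{itemize}
\item for any two adjacent witnesses $w,w'$ of a row, a {\em penalty}
$c$ with $L(c) = \{w,w'\}$;
\item for each $j \leq k$, a {\em clause motion} $c_j$ with $L(c_j) =
\{x_{ij} \; | \; i \in K_j\}$;
\item the motion $y$, with $L(y) = \emptyset$.
\end{itemize}
The sets $L(c_j)$ are pairwise disjoint. We list the preference orders
from best to worst, with each group in an arbitrary internal order:
\[ \begin{array}{rl}
p: & \mbox{penalties}, \; \mbox{clause motions}, \; y, \; \mbox{witnesses}; \\[1ex]
v_1: & y, \; L(c_k), \; c_k, \; \ldots, \; L(c_1), \; c_1, \;
       \mbox{remaining witnesses}, \; \mbox{penalties}; \\[1ex]
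v_2: & L(c_1), \; c_1, \; \ldots, \; L(c_k), \; c_k, \; y, \;
       \mbox{remaining witnesses}, \; \mbox{penalties}.
\end{array} \]
For $v_3$, write the rows one after another, insert each penalty
directly after the second of its two witnesses, and append the clause
motions and $y$. For $v_4$, reverse the whole sequence of witnesses and
then apply the same recipe. Each $v_i$ takes the values $m,\ldots,1$
along its order, and so does $p$, except that $m^2$ is added on
motions.

\begin{lemma}[Representation]
\label{repr}
The functions $v_1,\ldots,v_4$ satisfy (J).
\end{lemma}
\begin{proof}
In all four orders, each motion $c$ comes after every member of $L(c)$.
For the converse, nothing precedes $y$ in $v_1$. The candidates which
precede $c_j$ in both $v_1$ and $v_2$ are exactly the members of
$L(c_j)$. Finally, consider a penalty $c$. Every other penalty, and
every witness outside $L(c)$, lies to the left or to the right of $c$
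in the sequence of rows. In the first case it follows $c$ in $v_4$, and
in the second it follows $c$ in $v_3$. The clause motions and $y$
follow $c$ in both.
\end{proof}

Call a tally {\em proper} if it has exactly one vote in each pair
$\{\bar{x}_{ij},x_{ij}\}$ and no other votes, and if $x_{i,j+1}$ has a
vote only when $x_{ij}$ has one. In a proper tally, a vote for $x_{ik}$
implies a vote for every $x_{ij}$ of the row, and a vote for
$\bar{x}_{i1}$ implies a vote for none of them.

\begin{lemma}[Evaluation]
\label{eval}
Let $|s| \leq N$. If $s$ is not proper, the verdict at $s$ is a
penalty. If $s$ is proper, the verdict is $y$ in case every $L(c_j)$
contains a witness with a vote, and a clause motion otherwise.
\end{lemma}
\begin{proof}
Suppose that no penalty stands. Then of any two adjacent witnesses of a
row, at least one has a vote. The $N$ pairs $\{\bar{x}_{ij},x_{ij}\}$
are disjoint and $|s| \leq N$, so each has exactly one vote and there
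are no others. If $x_{i,j+1}$ has a vote, then $\bar{x}_{i,j+1}$ has
none, so its neighbour $x_{ij}$ has one. Hence $s$ is proper. As $p$
ranks the penalties first, this proves the first claim.

If $s$ is proper, motions have no votes, so $c$ stands iff no member of
$L(c)$ has a vote. Of any two adjacent witnesses of a row one has a
vote, so no penalty stands. The second claim now follows from the order
$p$.
\end{proof}

\subsection{Plurality}

The complete election is
\[ \gamma \; = \; \underbrace{\vote(v_1)^1 ; \; \vote(v_2)^1 ; \;
\vote(v_1)^1 ; \; \ldots}_{N \mbox{\scriptsize\ voters}} \; ; \; \court . \]
We call its first $N$ voters the {\em opening}. Those with utility
function $v_1$ act for True, and those with $v_2$ act for False. Both
kinds rank the penalties last. The former prefer $y$ to every clause
motion, and the latter prefer every clause motion to $y$.

Let $X$ be the player who has a winning strategy in the formula game.
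If $X$ is True, the only {\em goal} is $y$, and the {\em key} of
variable $i$ is the witness $x_{ik}$. If $X$ is False, the goals are
the clause motions, and the key of $i$ is $\bar{x}_{i1}$. These notions
occur only in the proof, and the election does not depend on $X$.

It remains to find an invariant for the opening. Call a tally $s$ {\em
$h$-viable} if $|s| = h$ and $s \leq s^*$ componentwise for some proper
$s^*$. Call it {\em $h$-good} if it is $h$-viable and there is a
position of the formula game after $\min(h,r)$ moves such that
\begin{itemize}
\item the position is winning for $X$,
\item the key of every variable claimed by $X$ has a vote in $s$, and
\item the rows of the unclaimed variables have no votes in $s$.
\end{itemize}
For $0 \leq h \leq N$, let $R_h$ consist of all $(s,o)$ such that, if
$|s| \leq h$, then $o = \{c\}$ for a motion $c$ with the following two
properties.
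\begin{itemize}
\item[(I1)] $c$ is a penalty iff $s$ is not $h$-viable.
\item[(I2)] If $s$ is $h$-good, then $c$ is a goal.
\end{itemize}

\begin{lemma}[Opening]
\label{opening}
We have $\Verdict \subseteq R_N$. Moreover, if $h < N$ and $u$ is the
utility function of voter $h+1$, then $[R_h] \; \vote(u)^1 \;
[R_{h+1}]$ is valid.
\end{lemma}
\begin{proof}
The $N$-viable tallies are the proper ones, so (I1) for $h = N$ follows
from lemma \ref{eval}. If $s$ is $N$-good, the associated position is
final, because $N \geq r$, and $X$ has won. If $X$ is True, each $K_j$
contains a variable $i$ such that $x_{ik}$ has a vote. Then $x_{ij}$
has a vote too, and the verdict is $y$. If $X$ is False, there is a $j$
such that $\bar{x}_{i1}$ has a vote for all $i \in K_j$. Then no member
of $L(c_j)$ has a vote, and the verdict is a clause motion. This proves
(I2).

Now let $h < N$ and $|s| \leq h$, and let $(s,o)$ satisfy (B1) and (B2)
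with respect to $R_{h+1}$. By (B1), we have $(s',o) \in R_{h+1}$ for
some $s' = s+b$ with $b \in B_1$. So $o = \{c\}$ for a motion $c$.

If $s$ is not $h$-viable, then $s'$ is not $(h+1)$-viable, so $c$ is a
penalty. If $s$ is $h$-viable, some ballot leads to an $(h+1)$-viable
tally, and hence to a motion which is not a penalty. The voter ranks
the penalties last, so by (B2) $c$ is not a penalty either. This proves
(I1). It also shows that $s'$ is $(h+1)$-viable whenever $s$ is
$h$-viable.

For (I2), let $s$ be $h$-good. If $h \geq r$, no variable is unclaimed,
so the same position shows that $s'$ is $(h+1)$-good, and $c$ is a
goal. If $h < r$, the voter acts for the player who is to move in the
formula game, and there are two cases.

Suppose that he acts for $X$, and let $i$ be the variable claimed by a
winning move. Row $i$ has no votes, and properness constrains each row
separately. So a vote for the key of $i$ yields an $(h+1)$-viable
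tally, which is $(h+1)$-good by the new position. By (B2), the voter
likes $c$ at least as much as some goal. He prefers the goals to all
other motions, so $c$ is a goal.

Suppose that he acts for the opponent of $X$. Since $s'$ is
$(h+1)$-viable, $b$ is a vote in some row $i$. In the formula game, let
the opponent claim $i$ if it is unclaimed, and any unclaimed variable
otherwise. The new position is still winning for $X$, and the rows of
its unclaimed variables have no votes in $s'$. So $s'$ is $(h+1)$-good,
and $c$ is a goal.
\end{proof}

\begin{theorem}[Plurality]
\label{main}
{\sc Winner} is PSPACE-complete, for fixed as well as random
tie-breaking, and for compulsory, optional and lazy voting. It remains
so for elections whose voters have only six different utility
functions.
\end{theorem}
\begin{proof}
Membership is lemma \ref{upper}. The election $\gamma$ has $O(N)$
candidates and $57N+1$ voters, and it can be written down in polynomial
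time. Its utility functions are $p$, $-p$ and $v_1,\ldots,v_4$. For
fixed tie-breaking, take any priority order with the witnesses first.

By lemma \ref{repr}, lemma \ref{court} applies. Combining it with lemma
\ref{opening} by (cons.) and (comp.), we obtain
\[ [R_0] \; \gamma \; [\Count] . \]
The zero tally is $0$-good. So every SPE of $\gamma$ from the zero
tally, and in particular every lazy one, has outcome $\{c\}$ for some
goal $c$. Equilibria of each kind exist. Hence $\{y\}$ is an
equilibrium outcome iff True has a winning strategy, and hardness
follows from Schaefer's theorem.
\end{proof}

\subsection{Veto}

Under the {\em veto rule}, votes count against a candidate: the winner
is the first candidate in the priority order among those with the
fewest votes. Only the postcondition changes, so the calculus still
applies. We reduce this rule to elimination by successive vetoes
\cite{Mueller}, which Moulin \cite{Moulin} solved by letting the voters
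act sincerely in reverse order. The last step of the proof below is his
result, stated for multisets.

\begin{theorem}[Veto]
Under the veto rule with fixed tie-breaking, the equilibrium winner can
be computed in polynomial time.
\end{theorem}
\begin{proof}
Let there be $n$ voters. A {\em slot} is a pair $(\ell,c) \in
\mathbb{N} \times C$. It is owned by $c$, and it is {\em free} at $s$
if $\ell \geq s(c)$. Order the slots by $\ell$ and then by priority, so
that the winner at $s$ is the owner of the first free slot. Let
$M_h(s)$ be the multiset of owners of the first $n-h+1$ free slots. For
a multiset $M$ with more than $n-h$ elements, let $\rho_h(M)$ be what
remains after the voters $n, n-1, \ldots, h+1$, in this order, have
each deleted one copy of their least preferred remaining candidate. Put
\[ V_h = \{(s,o) \; | \; o = \rho_h(M_h(s))\} . \]
Then $V_n$ is the veto count. We show that $[V_h] \; \vote(u)^1 \;
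[V_{h+1}]$ is valid for the utility function $u$ of voter $h+1$. By
(comp.), the winner is then the single element of $\rho_0(M_0(0))$,
which is computable in polynomial time.

Let $M = M_h(s)$. A vote against a candidate $c \in M$ fills the first
free slot of $c$, and the new tally $s'$ has $M_{h+1}(s') = M-c$. Any
other ballot leaves the first $n-h+1$ free slots as they are, and
$M_{h+1}(s')$ omits the owner of the last of them. So the voter chooses
precisely among the outcomes $\rho_{h+1}(M-c)$ for $c \in M$.

The multiset $\rho_{h+1}(M)$ has two elements, say $a$ and $a'$, which
may be equal. Run the deletions on $M$ and on $M-c$ in parallel. The
second multiset always equals the first with one element removed. Both
runs delete the same candidate, unless the first deletes its last copy
of the removed element, and only then does the removed element change.
Hence $\rho_{h+1}(M-c)$ is $\{a\}$ or $\{a'\}$. For $c = a$ the removed
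element never changes, since $a$ survives the first run, and the result
is $\{a'\}$. Likewise, $c = a'$ gives $\{a\}$. By (B1) and (B2), the
voter obtains the better of $a$ and $a'$, which is $\rho_h(M)$.
\end{proof}

\section{Conclusions}

Two questions remain open. The first concerns other rules. Our
reduction relies on the fact that a plurality ballot supports only one
candidate, both when the opening fills the rows and when the
prosecution selects a motion. It does not cover approval voting or the
Borda count, and the veto rule shows that hardness cannot be taken for
granted. The second question is how far the number of preference orders
in theorem \ref{main} can be reduced.

As for the method, equilibrium assertions were introduced to certify
that a given mechanism behaves as intended. They also serve to
construct mechanisms whose behaviour is hard to predict. The court is
verified once, for all tallies which earlier voters might produce, and
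from then on it enters the argument only through its precondition. It
can therefore be reused with any system of motions and witnesses which
satisfies the assumptions of lemma \ref{court}.

\end{document}
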